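\documentclass[a4paper,12pt]{amsart}
\usepackage{amssymb,amsmath,amsthm}
\allowdisplaybreaks
\numberwithin{equation}{section}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{prop}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{rem}[theorem]{Remark}

\def\R{{\mathbb R}}
\def\Z{{\mathbb Z}}
\def\T{{\mathbb T}}
\def\Rn{{{\mathbb R}^n}}
\def\Zn{{{\mathbb Z}^n}}
\def\Tn{{{\mathbb T}^n}}
\def\Ex{{\mathbb E}}
\def\ii{{\rm i}}
\def\ee{{\rm e}}
\def\dd{\,{\rm d}}
\def\Op{\operatorname{Op}}
\def\Re{\operatorname{Re}}
\def\Im{\operatorname{Im}}
\def\dv{\operatorname{div}}
\def\jp#1{\langle{#1}\rangle}

\begin{document}

\title[Fourier series operators with rough phases]
{Sharp regularity of phases for the $L^2$-boundedness
of Fourier series operators}
\author{Claude}
\date{Autonomous unpublished manuscript}

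\begin{abstract}
Fourier series operators on the torus $\Tn$ satisfying the discrete graph
condition are shown to be bounded on $L^2$ if the first differences of
the phase are uniformly of class $C^r$ with $r>\max(1,n/2)$. This replaces
the $2n+1$ derivatives in the theorem of Ruzhansky and Turunen, and it is
false for $r=\max(1,n/2)$. More precisely, a condition on the size of the
Littlewood--Paley pieces of the phase is found which is necessary and
sufficient in every dimension. It is of Dini type, with an additional
square root of a logarithm when $n=2$. An application to oscillatory
integral operators on $\Rn$ is given.
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

In this paper we determine how smooth the phase of a Fourier series operator
\begin{equation}\label{EQ:T}
 Tu(x)=\sum_{k\in\Zn}\ee^{\ii\phi(x,k)}\,a(x,k)\,\widehat u(k)
\end{equation}
has to be for the operator to be bounded on $L^2(\Tn)$. These are the
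periodic counterparts of Fourier integral operators, introduced by
Ruzhansky and Turunen. It was proved in \cite[Section 9]{RT} that $T$ is
bounded if the phase satisfies the graph condition
$$
 |\nabla_x\phi(x,k)-\nabla_x\phi(x,l)|\geq c_0|k-l|,
$$
and if the amplitude $a$ and the first differences $\triangle_k\phi$ have
$2n+1$ bounded derivatives in $x$. No regularity in $k$ is assumed beyond
this.

For pseudo-differential operators, where $\phi(x,k)=x\cdot k$, the critical
number of derivatives of the amplitude is known to be $n/2$; see Coifman
and Meyer \cite{CM}, Sugimoto \cite{Su} and Boulkhemair \cite{B95} for
$\Rn$, and \cite[Chapter 4]{RTb} for the torus. Cardona, Messiouene and
Senoussaoui \cite{CMS} obtained $L^p$-estimates for Fourier series
operators, with $[n/2]+1$ derivatives of the amplitude in $x$ when $p=2$,
but for smooth homogeneous phases. On $\Rn$, the estimates of H\"ormander
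\cite{Ho} and of Asada and Fujiwara \cite{AF} were extended to finite
regularity by Boulkhemair \cite{B97} and by Ruzhansky and Sugimoto
\cite{RS}; the latter use $2n+1$ derivatives of the mixed Hessian in each
of the two variables. Much rougher phases of special forms were treated by
Szeftel \cite{Sz} (homogeneous phases in dimension three, with several
derivatives in the angular variable), and by Iosevich, Merlo and
Mourgoglou \cite{IMM} (the distance between points of two graphs).
However, we are not aware of a result that identifies the critical
regularity of a general phase. We note that an estimate of the absolute
values of the entries of $T^*T$ by integration by parts requires more
than $n+1$ derivatives of $\triangle_k\phi$.

We will show that the critical number is $\max(1,n/2)$, and we will
describe exactly what happens at this number. Let $b_j(\phi)$ be the
supremum norm of the $j$th Littlewood--Paley piece, in $x$, of
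$\nabla_x\triangle_k\phi$. Under the graph condition, $T$ is bounded if
the amplitude is uniformly in $H^s$ for some $s>n/2$ and
\begin{equation}\label{EQ:w}
 \sum_{j\geq0}w_j\,b_j(\phi)<\infty,\qquad\text{where}\quad
 w_j:=\begin{cases}1,& n=1,\\ \sqrt{j+1},& n=2,\\
 2^{j(n/2-1)},& n\geq3.\end{cases}
\end{equation}
Conversely, for \emph{every} sequence $b_j\geq0$ with $\sum w_jb_j=\infty$
there is a phase which satisfies the graph condition and
$b_j(\phi)\leq b_j$ for $j\geq1$, and for which $T$ is unbounded even
with $a\equiv1$. In terms of whole derivatives of the phase, $2n+1$ is
replaced by $[n/2]+1$ for $n\geq2$ and by $2$ for $n=1$, and these numbers
cannot be lowered.

The idea is to measure the phase in the Banach algebra of Schur
multipliers. Condition \eqref{EQ:w} turns out to give a Dini condition in
the norm of this algebra, and then one integration by parts is enough in
all dimensions. The factorization of Schur multipliers that we use is
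classical, see \cite[Chapter 5]{Pi}, and the Whitney decomposition of
$T^*T$ is familiar from the work of Tao, Vargas and Vega \cite{TVV}.
The counterexamples use the Rudin--Shapiro sequence \cite{Ru} for
$n\geq3$, and the complex Riesz products of Salem and Zygmund \cite{SZ}
for $n=1$. The factor $\sqrt{j+1}$ for $n=2$ has the same origin as the
logarithm in the matching theorem of Ajtai, Koml\'os and Tusn\'ady
\cite{AKT}, and our lower bound in this case is in the spirit of the
approach to that theorem by Ambrosio, Stra and Trevisan \cite{AST}.

Section \ref{SEC:prelim} contains the definitions. In Section
\ref{SEC:Schur} we estimate Schur multipliers by their first differences.
The sufficiency of \eqref{EQ:w} is Theorem \ref{THM:suff} in Section
\ref{SEC:suff}, and its necessity is Theorem \ref{THM:nec} in Section
\ref{SEC:nec}. In Section \ref{SEC:appl} we apply the result to
oscillatory integrals on $\Rn$.

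We write $\Tn=(\R/2\pi\Z)^n$ and $e_k(x)=\ee^{\ii x\cdot k}$, and all tori
carry normalised measures. The norm of $L^2(\Tn)$ is $\|\cdot\|$. For
$\xi\in\Rn$ we put $|\xi|_\infty=\max_i|\xi_i|$ and
$\jp\xi=(1+|\xi|^2)^{1/2}$. The forward difference in $k_i$ is denoted by
$\triangle_i$. We often write $f_k$ for $f(\cdot,k)$, and $\nabla$ for
$\nabla_x$. The spectrum of $f(x,k)$ always refers to the variable $x$.
The space $C^r$ is the H\"older space, or the usual space if $r$ is an
integer. Positive constants $c,C$ may change from line to line, and depend
only on $n$ unless stated otherwise.

\section{Preliminaries}\label{SEC:prelim}

In this section we fix the class of phases and the dyadic decomposition.
A \emph{phase} is a function $\phi:\Rn\times\Zn\to\R$ which is $C^1$ in
$x$ and for which each $\ee^{\ii\phi_k}$ is $2\pi$-periodic. Thus $\phi_k$
is the sum of a linear and a periodic function. The operator
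\eqref{EQ:T} is initially defined on trigonometric polynomials. For a
symbol $m$ on $\Tn\times\Zn$ we define $\Op(m)$ by $\Op(m)e_k=m_ke_k$.

Let $\chi\in C_0^\infty(\Rn)$ be real and even, with $\chi(\xi)=1$ for
$|\xi|_\infty\leq1$ and $\chi(\xi)=0$ for $|\xi|_\infty\geq3/2$. We put
$$
 P_0=\chi(D_x),\qquad P_j=\chi(2^{-j}D_x)-\chi(2^{1-j}D_x),\quad j\geq1.
$$
For $j\geq1$ the operator $P_j$ annihilates linear functions. If a
periodic function has spectrum in
$$
 \Gamma_j=\{N\in\Zn:\ \tfrac34\,2^j\leq|N|_\infty\leq2^j\},\quad j\geq1,
$$
then it is reproduced by $P_j$ and annihilated by all the other $P_i$.
We define
$$
 b_j(\phi):=\max_{1\leq i\leq n}\ \sup_{x,k}\,
 |P_j\triangle_i\nabla\phi(x,k)|.
$$
The weights $w_j$ enter the proof of boundedness through the elementary
inequality
\begin{equation}\label{EQ:green}
 2^{j(n-2)}+\sum_{\theta\in\Zn,\ 0<|\theta|_\infty\leq2^j}|\theta|^{-2}
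 \leq Cw_j^2 .
\end{equation}
A \emph{cube of side} $\rho$ is a translate in $\Zn$ of
$\{0,\dots,\rho-1\}^n$. The \emph{dyadic cubes of level} $s$ are
$2^s\nu+\{0,\dots,2^s-1\}^n$, $\nu\in\Zn$.

\section{Schur multipliers and differences}\label{SEC:Schur}

In this section we introduce the norm in which phases will be measured.
Let $\Lambda\subset\Zn$ be finite. For a family $u=(u_k)_{k\in\Lambda}$ in
$L^2(\Tn)$ and a continuous function $m$ on $\Tn\times\Lambda$, let
$$
 B(u):=\sup_{\|z\|_{\ell^2}=1}\Big\|\sum_{k\in\Lambda}z_ku_k\Big\|,
 \qquad
 \|m\|_\Lambda:=\sup_{B(u)\leq1}B\big((m_ku_k)_{k\in\Lambda}\big).
$$
For a vector-valued $m$ we add the norms of the components. It is clear
that $\|\cdot\|_\Lambda$ is a submultiplicative norm, that it increases
with $\Lambda$, and that
$\sup|m|\leq\|m\|_\Lambda\leq(\#\Lambda)\sup|m|$ for scalar $m$. If $m$
depends only on $x$ then $\|m\|_\Lambda=\sup|m|$. The norm is invariant
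under translations in $x$, so convolution in $x$ with an integrable kernel
has norm at most the $L^1$-norm of the kernel. This gives Bernstein's
inequalities
\begin{equation}\label{EQ:Bern}
 \|\nabla P_jm\|_\Lambda\leq C2^j\|P_jm\|_\Lambda\ \ (j\geq0),\qquad
 \|P_jm\|_\Lambda\leq C2^{-j}\|\nabla P_jm\|_\Lambda\ \ (j\geq1).
\end{equation}

\begin{lemma}\label{LEM:fact}
If $m(x,k)=\sum_\nu f_\nu(x)g_\nu(k)$ is a finite sum, then
$$
 \|m\|_\Lambda^2\leq\sup_x\sum_\nu|f_\nu(x)|^2\cdot
 \sup_k\sum_\nu|g_\nu(k)|^2 .
$$
In particular, if $m$ has spectrum in $\{|N|_\infty\leq M\}$, then
\begin{equation}\label{EQ:band}
 \|m\|_\Lambda\leq(2M+1)^{n/2}\sup_k\|m_k\|.
\end{equation}
\end{lemma}

\begin{proof}
By the Cauchy--Schwarz inequality,
$$
 \Big|\sum_kz_km_k(x)u_k(x)\Big|^2\leq\sum_\nu|f_\nu(x)|^2\cdot
 \sum_\nu\Big|\sum_kz_kg_\nu(k)u_k(x)\Big|^2 .
$$
The integral of the last factor is at most
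$B(u)^2\sum_k|z_k|^2\sum_\nu|g_\nu(k)|^2$. For \eqref{EQ:band} we use the
Fourier series of $m$ in $x$.
\end{proof}

The next lemma is the source of the weights $w_j$. We note that
\eqref{EQ:band} alone would give $\rho\,2^{jn/2}$ on the right hand side.

\begin{lemma}\label{LEM:key}
Let $Q$ be a cube of side $\rho$, and let $f$ be a function on
$\Tn\times Q$ with spectrum in $\{|N|_\infty\leq2^{j+1}\}$. Assume that
$|f|\leq n\rho$, and that $|\triangle_if|\leq1$ for all $i$ wherever the
difference is defined. Then $\|f\|_Q\leq C\rho\,w_j$.
\end{lemma}

\begin{proof}
We may take $Q=\{0,\dots,\rho-1\}^n$. Using the reflections
$k_i\mapsto-1-k_i$ we extend $f$ to a function which is $2\rho$-periodic
in each $k_i$ and satisfies the same bounds. Write
$$
 f(x,k)=\sum_{-\rho<\theta_1,\dots,\theta_n\leq\rho}
 f^\theta(x)\,\ee^{\ii\pi\theta\cdot k/\rho}.
$$
Then $|f^0|\leq n\rho$. Since
$|\ee^{\ii\pi\theta_i/\rho}-1|\geq2|\theta_i|/\rho$, Parseval's identity
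for the differences gives
\begin{equation}\label{EQ:H1}
 \sum_\theta|\theta|^2|f^\theta(x)|^2\leq n\rho^2\quad\text{for all }x.
\end{equation}
Let $L=\lceil2^{-j}\rho\rceil$, and let $g(x,k)$ be the average of
$f(x,k+h)$ over $h\in\{0,\dots,L-1\}^n$. Then
$|f-g|\leq n(L-1)\leq n2^{-j}\rho$, so by \eqref{EQ:band} and
\eqref{EQ:green},
$$
 \|f-g\|_Q\leq C\rho\,2^{j(n/2-1)}\leq C\rho\,w_j .
$$
The averaging multiplies $f^\theta$ by numbers $\mu_\theta$ with
$\mu_0=1$, $|\mu_\theta|\leq1$ and
$\sum|\mu_\theta|^2=(2\rho/L)^n\leq2^{(j+1)n}$. Separating the terms with
$|\theta|_\infty\leq2^j$ from the others and using \eqref{EQ:green}, we get
\begin{equation}\label{EQ:mu}
 \sum_{\theta\neq0}|\mu_\theta|^2|\theta|^{-2}\leq Cw_j^2 .
\end{equation}
Now we apply Lemma \ref{LEM:fact} to
$$
 g(x,k)-f^0(x)=\sum_{\theta\neq0}\big(|\theta|f^\theta(x)\big)
 \big(\mu_\theta|\theta|^{-1}\ee^{\ii\pi\theta\cdot k/\rho}\big).
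$$
By \eqref{EQ:H1} and \eqref{EQ:mu} we have $\|g-f^0\|_Q\leq C\rho\,w_j$,
and the lemma follows.
\end{proof}

\section{Sufficient conditions for $L^2$-boundedness}\label{SEC:suff}

In this section we prove the boundedness theorem. The graph condition will
be needed only for distant frequencies.

\begin{theorem}[Boundedness]\label{THM:suff}
Let $\phi$ be a phase such that for some $c_0,R_0>0$ we have
\begin{equation}\label{EQ:graph}
 |\nabla\phi(x,k)-\nabla\phi(x,l)|\geq c_0|k-l|\quad
 \text{for all $x$ and all }|k-l|\geq R_0 .
\end{equation}
Assume that $b_j(\phi)\leq b_j$ for all $j\geq0$, and that
\begin{equation}\label{EQ:hyp}
 \sum_{j\geq0}w_jb_j<\infty,\qquad
 [a]:=\sum_{j\geq0}2^{jn/2}\sup_k\|P_ja_k\|<\infty .
\end{equation}
Then the operator \eqref{EQ:T} extends to a bounded operator on
$L^2(\Tn)$. Its norm is at most $C[a]$, where $C$ depends only on $n$,
$c_0$, $R_0$ and the sequence $(b_j)$.
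\end{theorem}

\begin{proof}
Let us fix a finite set $\Lambda\subset\Zn$, and put
$u_k=\ee^{\ii\phi_k}$ and $A=B((u_k)_{k\in\Lambda})<\infty$. By
\eqref{EQ:band} we have $\|a\|_\Lambda\leq C[a]$. So it is enough to bound
$A$ independently of $\Lambda$.

By Lemma \ref{LEM:key}, there are numbers $\beta_j=Cw_jb_j$ such that
\begin{equation}\label{EQ:beta}
 \|P_j\nabla(\phi-\phi_{k_0})\|_Q\leq\rho\,\beta_j
\end{equation}
for every cube $Q$ of side $\rho$ and every $k_0\in Q$. We put
$$
 \beta=\sum_j\beta_j,\qquad
 \varepsilon_s=\sum_j2^{-|j-s|}\beta_j ,
$$
so that $\sum_s\varepsilon_s\leq3\beta$, and we fix an integer
$K\geq\max(1,8\beta/c_0)$. From now on constants, and the meaning of
``$s$ is large'', may depend on $n,c_0,R_0,(b_j)$, but not on $\Lambda$.
Let $z$ be a sequence supported in $\Lambda$. For a cube $Q$ we write
$F_Q=\sum_{k\in Q}z_ku_k$ and $|z|_Q^2=\sum_{k\in Q}|z_k|^2$.

\smallskip
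1. Whitney decomposition.
Two dyadic cubes of the same level, with indices $\nu,\nu'$, will be called
\emph{close} if $|\nu-\nu'|_\infty\leq K$. Parents of close cubes are
close. Two cubes will be called \emph{separated} if they are not close but
their parents are; then $K<|\nu-\nu'|_\infty\leq2K+1$. We will prove that
\begin{equation}\label{EQ:claim}
 |(F_{Q'},F_Q)|\leq C\varepsilon_sA^2\,|z|_Q\,|z|_{Q'}
\end{equation}
for separated cubes $Q,Q'$ of a large level $s$.

Let us first see that this implies the theorem. Given $s_0$, every pair
$(k,l)$ either lies in close cubes of level $s_0$, or else lies in
separated cubes of exactly one level $s\geq s_0$. For each $k$ there are at
most $C2^{s_0n}$ pairs of the first kind, and $|(u_l,u_k)|\leq1$. Each cube
is separated from at most $(4K+3)^n$ others. Expanding
$\|\sum z_ku_k\|^2$ and taking the supremum over unit vectors $z$, we get
$$
 A^2\leq C2^{s_0n}+CA^2\sum_{s\geq s_0}\varepsilon_s
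$$
for all large $s_0$. We choose $s_0$ so that the last term is at most
$A^2/2$. Since $A$ is finite, $A\leq C$.

\smallskip
2. Removing the high frequencies of the phase.
Let $Q,Q'$ be separated cubes of side $\rho=2^s$, and let $k_0,l_0$ be
their lowest corners. Then $|k_0-l_0|\geq K\rho$, and both cubes lie in a
cube $Q^*$ of side $4K\rho$. For $k\in Q^*$ we put
$$
 h_k=\sum_{j>s}P_j(\phi_k-\phi_{k_0}),\qquad
 \psi_k=\phi_k-\phi_{k_0}-h_k,\qquad v_k=\ee^{\ii\psi_k}.
$$
The functions $v_k$ are smooth and periodic, and
$\nabla\psi_k=\sum_{j\leq s}P_j\nabla(\phi_k-\phi_{k_0})$. By
\eqref{EQ:Bern} and \eqref{EQ:beta},
$$
 \|h\|_{Q^*}\leq C\sum_{j>s}2^{-j}\rho\,\beta_j\leq C\varepsilon_s .
$$
Since the norm is submultiplicative, for large $s$ this gives
$\|\ee^{-\ii h}-1\|_{Q^*}\leq C\varepsilon_s\leq1$. Now
$\ee^{\ii\phi_{k_0}}v_k=\ee^{-\ii h_k}u_k$. Therefore
\begin{equation}\label{EQ:v}
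 B\big((v_k)_{k\in\Lambda\cap Q^*}\big)\leq2A,
\end{equation}
and $G_Q=\sum_{k\in Q}z_kv_k$ satisfies
$\|\ee^{\ii\phi_{k_0}}G_Q-F_Q\|\leq C\varepsilon_sA|z|_Q$. The same holds
for $Q'$, with the same unimodular factor $\ee^{\ii\phi_{k_0}}$. Hence it
suffices to prove \eqref{EQ:claim} for $G_Q$ and $G_{Q'}$.

\smallskip
3. The vector field.
Let $\zeta=\nabla\psi_{l_0}$. By \eqref{EQ:graph}, \eqref{EQ:beta} and
\eqref{EQ:Bern}, for large $s$ we have
$$
 |\zeta|\geq c_0K\rho-4K\rho\sum_{j>s}\beta_j\geq\frac{c_0K\rho}{2},
 \qquad
 |\nabla\zeta|\leq C\rho\sum_{j\leq s}2^j\beta_j\leq C\rho^2\varepsilon_s .
$$
So the field $V=\zeta/|\zeta|^2$ satisfies $|V|\leq2/(c_0K\rho)$ and
$|\nabla V|\leq C\varepsilon_s$. For $k\in Q$ and $l\in Q'$ we define
$$
 p_k=V\cdot\nabla\psi_k,\quad q_l=V\cdot\nabla(\psi_l-\psi_{l_0}),\quad
 p_k'=V\cdot\nabla p_k,\quad q_l'=V\cdot\nabla q_l .
$$
Applying \eqref{EQ:beta} and \eqref{EQ:Bern} to the cube $Q$, we have
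$\|\nabla\psi\|_Q\leq\rho\beta$ and
$\|\nabla^2\psi\|_Q\leq C\rho^2\varepsilon_s$. The same bounds hold for
$\psi-\psi_{l_0}$ on $Q'$. Since $V$ depends only on $x$, it follows that
\begin{equation}\label{EQ:pq}
 \|p\|_Q,\ \|q\|_{Q'}\leq\frac{2\beta}{c_0K}\leq\frac14,\qquad
 \|p'\|_Q,\ \|q'\|_{Q'}\leq C\varepsilon_s .
\end{equation}

\smallskip
4. Integration by parts.
We have $V\cdot\nabla(\psi_l-\psi_k)=1+q_l-p_k$, and so
$$
 \int v_l\overline{v_k}\dd x=\ii\int v_l\overline{v_k}
 \left[\frac{\dv V}{1+q_l-p_k}-\frac{q_l'-p_k'}{(1+q_l-p_k)^2}\right]\dd x .
$$
We expand the fractions in powers of $p_k-q_l$, and these powers by the
binomial theorem. The bracket becomes a series of products
$m_k(x)\widetilde m_l(x)$ of real functions. By \eqref{EQ:pq}, the sum of
the numbers $\|m\|_Q\|\widetilde m\|_{Q'}$ over this series is at most
$$
 C\varepsilon_s\sum_{M\geq0}(M+1)\big(\tfrac14+\tfrac14\big)^M
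 \leq C\varepsilon_s .
$$
By \eqref{EQ:v}, the contribution of each product to $(G_{Q'},G_Q)$ has
modulus
$$
 \Big|\Big(\sum_{l\in Q'}z_l\widetilde m_lv_l,\sum_{k\in Q}z_km_kv_k\Big)\Big|
 \leq4A^2\|m\|_Q\|\widetilde m\|_{Q'}|z|_Q|z|_{Q'} .
$$
Summing, we obtain \eqref{EQ:claim}. The proof is complete.
\end{proof}

\begin{corollary}[H\"older phases]\label{COR:Holder}
Let $r>\max(1,n/2)$ and $s>n/2$. Assume \eqref{EQ:graph}, and assume that
$$
 \sup_{i,k}\|\triangle_i\nabla\phi(\cdot,k)\|_{C^{r-1}(\Tn)}<\infty,\qquad
 \sup_k\|a(\cdot,k)\|_{H^s(\Tn)}<\infty .
$$
Then $T$ is bounded on $L^2(\Tn)$, with a bound depending only on these
two suprema and on $n,r,s,c_0,R_0$.
\end{corollary}

\begin{proof}
We have $b_j(\phi)\leq C2^{-j(r-1)}$ and $\|P_ja_k\|\leq C2^{-js}$, which
give \eqref{EQ:hyp}.
\end{proof}

\section{Necessity of the condition on the phase}\label{SEC:nec}

In this section we show that the first condition in \eqref{EQ:hyp} cannot
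be weakened at all. No monotonicity or other regularity of the sequence
$(b_j)$ is assumed.

\begin{theorem}[Unboundedness]\label{THM:nec}
Let $n\geq1$, and let $b_j\geq0$ satisfy $\sum w_jb_j=\infty$. Then there
is a real function $E(x,k)$, which is a trigonometric polynomial in $x$
for each $k\in\Zn$, such that $b_j(E)\leq b_j$ for all $j$,
\begin{equation}\label{EQ:small}
 |\nabla E(x,k)-\nabla E(x,l)|\leq\tfrac12|k-l|\quad\text{for all }x,k,l,
\end{equation}
and $\Op(\ee^{\ii E})$ is not bounded on $L^2(\Tn)$.
\end{theorem}

We note that $\Op(\ee^{\ii E})$ is the operator \eqref{EQ:T} with
$a\equiv1$ and $\phi=x\cdot k+E$. This phase satisfies the graph condition
for all $k,l$ with $c_0=1/2$, and $b_j(\phi)=b_j(E)$ for $j\geq1$. It is
enough to prove the theorem with $b_j(E)\leq Cb_j$, because we may divide
the given sequence by $C$.

\begin{rem}\label{REM:endpoint}
Corollary \ref{COR:Holder} is false for $r=\max(1,n/2)$. For $n\leq2$ this
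is contained in Theorem \ref{THM:nec}, in view of \eqref{EQ:small}. For
all $n\geq2$ there is an explicit example, adapted from the one of Coifman
and Meyer \cite{CM} for amplitudes:
$$
 E(x,k)=\tfrac14\jp{k}^{-n/2}\cos(x\cdot k).
$$
These functions are bounded in $C^{n/2}$ and satisfy \eqref{EQ:small}. The
operator $\Op(\ee^{\ii E}-1-\ii E)$ is Hilbert--Schmidt, since its symbol
is $O(\jp k^{-n})$. But $\Op(E)$ is unbounded, since the mean of
$\Op(E)e_k$ is $\frac18\jp k^{-n/2}$ for $k\neq0$, which is not square
summable.
\end{rem}

\begin{proof}[Proof of Theorem \ref{THM:nec} for $n\geq3$]
The Rudin--Shapiro signs $(\sigma_m)_{m\geq0}$ satisfy
$|\sum_{m\in I}\sigma_m\ee^{\ii mt}|\leq C(\#I)^{1/2}$ for all $t$ and all
intervals $I$. Indeed, on a dyadic interval the sum is a unimodular
multiple of one of the two Rudin--Shapiro polynomials \cite{Ru}, and every
interval is a disjoint union of dyadic ones with at most two of each
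length. Let $\sigma(k)=\sigma_{k_1}\cdots\sigma_{k_n}$. For $j\geq2$ let
$I_j=\Zn\cap[\frac342^j,2^j)^n\subset\Gamma_j$, and for $k$ with
non-negative coordinates let
$$
 Z_j(x,k)=\frac1{\#I_j}\sum_{N\in I_j}\sigma(k+N)\,\ee^{\ii x\cdot N}.
$$
Then $|Z_j|\leq C2^{-jn/2}$. Put $\omega_j=\min(1,w_jb_j)$, so that
$\sum\omega_j=\infty$. For $j_1>j_0\geq2$ we set
$$
 Z=\sum_{j=j_0}^{j_1}\omega_jZ_j,\qquad
 \Omega=\sum_{j=j_0}^{j_1}\omega_j,\qquad R=2^{j_1},\qquad
 Q=\{0,\dots,R-1\}^n .
$$
Let $u=\sum_{k\in Q}e_k$ and
$v=\sum_{k\in\{0,\dots,2R-1\}^n}\sigma(k)e_k$. Then
$(\Op(Z)u,v)=R^n\Omega$ and $\|u\|\,\|v\|=2^{n/2}R^n$. Hence for one of
the choices $E=\Re Z$, $E=\Im Z$ we have
$\|\Op(E)u\|\geq c\,\Omega\|u\|$.

Let $E_j=P_jE$, $E_{\leq j}=\sum_{i\leq j}E_i$ and $E_{<j}=E_{\leq j}-E_j$.
We have $|E_j|\leq C2^{-jn/2}\omega_j$, and
$\sum_j|E_j|\leq\eta:=C2^{-j_0n/2}$. For $M\geq2$, the function
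$E_{\leq j}^M-E_{<j}^M$ has spectrum in $\{|N|_\infty\leq M2^j\}$ and is
bounded by $CM\eta^{M-1}2^{-jn/2}\omega_j$. Using \eqref{EQ:band} and
summing over $j$, we get
$\|E^M\|_Q\leq CM^{1+n/2}\eta^{M-1}\Omega$. Thus
$\|\ee^{\ii E}-1-\ii E\|_Q\leq C\eta\,\Omega$ if $\eta\leq1$. If $j_0$ is
large, it follows that
\begin{equation}\label{EQ:large}
 \|\Op(\ee^{\ii E})u\|\geq(c\,\Omega-1)\|u\| .
\end{equation}
Moreover, $|\nabla E_j|\leq C\omega_j/w_j\leq C\min(b_j,w_j^{-1})$. Since
$n\geq3$, we can fix $j_0$ so large that also $|\nabla E|\leq1/4$.

Now we let $j_1$ run over all integers greater than $j_0$. We translate
the corresponding cubes $Q$, together with the functions $E$ on them, so
that they become disjoint, and put $E=0$ for the remaining $k$. A
translation in $k$ does not affect \eqref{EQ:large}. The resulting
function satisfies \eqref{EQ:small} and $b_j(E)\leq Cb_j$. Since
$\Omega\to\infty$, the operator $\Op(\ee^{\ii E})$ is unbounded.
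\end{proof}

For $n\leq2$ we will first construct operators whose norms exceed $1$ by a
fixed amount, and then multiply these norms.

\begin{prop}\label{PROP:block}
Let $n\in\{1,2\}$. There is $\gamma>0$ with the following property. If
$b_j\geq0$, $\sum w_jb_j=\infty$ and $\delta>0$, then there is a real
trigonometric polynomial $E(x,\xi)$ on $\Tn\times(\R/R\Z)^n$, where $R$ is
a power of $2$, with spectrum in $\bigcup_{j\geq1}\Gamma_j$, such that for
all $i,j$ we have
\begin{equation}\label{EQ:block}
 |P_j\partial_{\xi_i}\nabla_xE|\leq b_j,\qquad
 |\partial_{\xi_i}\nabla_xE|\leq\delta,\qquad
 \|\Op(\ee^{\ii E})\|_{L^2\to L^2}>1+\gamma .
\end{equation}
\end{prop}

\begin{proof}
Again it suffices to obtain the first two bounds with $Cb_j$ and
$C\delta$. Let $\kappa\in(0,1)$ be a small constant; we may assume that
$\delta\leq\kappa$. We will construct $E$ satisfying these two bounds, and
a unit vector $u$, such that
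\begin{align}
 |\Im(\Op(E)u,u)|&\geq c\kappa-C\kappa^2,\label{EQ:a}\\
 \|\Op(E^M)\|_{L^2\to L^2}&\leq M!\,(C\kappa)^M\quad(M\geq1),\label{EQ:b}
\end{align}
with absolute constants $c,C$. After replacing $E$ by $-E$ if necessary,
the exponential series then gives
$\Re(\Op(\ee^{\ii E})u,u)\geq1+c\kappa-C'\kappa^2$ for small $\kappa$.
Fixing $\kappa$ small enough, we obtain the proposition with
$\gamma=c\kappa/2$.

\smallskip
1. The case $n=1$.
The series $\sum\min(b_j,\delta^2)$ diverges along some residue class
modulo $6$. So we can choose a finite set $J$ of integers $j\geq3$ in this
class, and numbers $0\leq\omega_j\leq\min(b_j,\delta^2)$, with
$\sum_{j\in J}\omega_j=\kappa$. Below all indices run over $J$. Put
$$
 N_j=7\cdot2^{j-3},\qquad\theta_j=\pi2^{-j-1},\qquad
 \ell_j=N_jx+\theta_j\xi,
$$
so that $N_j\theta_j=7\pi/16$, and consider the Riesz product
$$
 \Psi(x,\xi)=\delta\,\Im\prod_j\big(1+\ii\delta^{-1}\omega_j\cos\ell_j\big).
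$$
Since $\sum\omega_j^2\leq\delta^2$, every partial product has modulus at
most $2$. In particular $|\Psi|\leq2\delta$. Let us expand $\Psi$ into
exponentials $\ee^{\ii(Nx+\theta\xi)}$, and take a term in which the
smallest index is $i$ and the largest is $j$. By lacunarity,
$$
 \big||N|-N_j\big|\leq N_j/63,\qquad\big||\theta|-\theta_i\big|\leq\theta_i/63 .
$$
Thus $N\in\Gamma_j$ and $|N\theta|\geq c2^{j-i}$. It follows that
$P_j\Psi$ consists of the terms with largest index $j$, whence
$|P_j\Psi|\leq2\omega_j$; for $j\notin J$ it vanishes. We define $E$ by
dividing the coefficient of each exponential by $-N\theta$. Then
$\partial_x\partial_\xi E=\Psi$, which gives the first two bounds in
\eqref{EQ:block}. Moreover,
$$
 E=-\frac{16}{7\pi}\sum_j\omega_j\cos\ell_j+E',
$$
where the sum of the moduli of the coefficients of $E'$ is at most
$$
 C\sum_{i<j}2^{i-j}\,\frac{\omega_i\omega_j}{\delta}
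 \prod_{i<m<j}\Big(1+\frac{\omega_m}{\delta}\Big)
 \leq C\delta\sum_{i<j}2^{i-j}\,2^{(j-i)/6}\omega_j\leq C\kappa^2 .
$$
Each operator $\Op(\ee^{\ii(Nx+\theta\xi)})$ is unitary. This gives
\eqref{EQ:b}, and also $\|\Op(E')\|_{L^2\to L^2}\leq C\kappa^2$.

For $S\subset J$ let $N_S=\sum_{i\in S}N_i$, and take
$u=2^{-\#J/2}\sum_Se_{N_S}$. By lacunarity, $N_S+N_j=N_{S'}$ only if
$j\notin S$ and $S'=S\cup\{j\}$. Therefore
$$
 (\Op(\cos\ell_j)u,u)=2^{-\#J-1}\sum_{S\not\ni j}
 \big(\ee^{\ii\theta_jN_S}+\ee^{-\ii\theta_jN_S-7\pi\ii/16}\big).
$$
For $i>j$ we have $\theta_jN_i\in2\pi\Z$. So, if $j\notin S$, then
$\theta_jN_S$ is congruent modulo $2\pi$ to a number $t\in[0,\pi/144]$,
and $\sin t-\sin(t+7\pi/16)<-0.9$. Hence
$\Im(\Op(\cos\ell_j)u,u)\leq-1/5$ for every $j\in J$, which proves
\eqref{EQ:a}.

\smallskip
2. The case $n=2$.
We choose a finite set $J$ of large integers $j\geq\delta^{-2}$, and
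numbers $0\leq\omega_j\leq b_j$, with $\sum_{j\in J}w_j\omega_j=\kappa$.
Then $\sum\omega_j\leq\delta$. Let $R>2^{\max J+1}$ be a large power of
$2$, and let $\T_R^2=(\R/R\Z)^2$. We fix a real even non-zero function
$\varphi\in C_0^\infty(\R^2)$ supported in
$\{3/4\leq|\xi|_\infty\leq1\}$, and put
$q_j(\theta)=\chi(\theta)-\chi(2^j\theta)$. We will take
$E=\sum_{j\in J}E_j$, where
$$
 E_j=\omega_j2^{-j}\,\varphi(2^{-j}D_x)\,q_j(D_\xi)f_j .
$$
Here $f_j(x,\xi)$ is a real function on $\T^2\times\T^2_R$, to be chosen
later, which is piecewise constant in $x$, smooth in $\xi$, and satisfies
$|\nabla_\xi f_j|\leq1$. Since $|\chi(tD_\xi)f_j-f_j|\leq Ct$, for any
such choice we have
\begin{equation}\label{EQ:Ej}
 |E_j|\leq C\omega_j,\qquad|\nabla_\xi E_j|\leq C2^{-j}\omega_j,\qquad
 |\nabla_x\nabla_\xi E_j|\leq C\omega_j .
\end{equation}
The spectrum of $E_j$ lies in $\Gamma_j$, so the first two bounds in
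\eqref{EQ:block} follow.

\smallskip
2.1. Proof of \eqref{EQ:b}.
By \eqref{EQ:Ej} and Lemma \ref{LEM:key}, we have
$\|E_j\|_Q\leq Cw_j\omega_j$ for every dyadic square $Q$ of level $j$.
Let $m$ be a symbol with spectrum in $\{|N|_\infty\leq(M-1)2^j\}$. We split
a trigonometric polynomial as $v=\sum v_Q$, where $v_Q$ has spectrum in
$Q$. Then
$$
 \|\Op(E_jm)v_Q\|\leq Cw_j\omega_j\|\Op(m)\|_{L^2\to L^2}\|v_Q\|,
$$
and each frequency belongs to the spectra of at most $(2M+1)^2$ of the
functions $\Op(E_jm)v_Q$. Hence
$\|\Op(E_jm)\|_{L^2\to L^2}\leq CMw_j\omega_j\|\Op(m)\|_{L^2\to L^2}$.
Arranging the factors in increasing order of indices, we get by induction
$$
 \|\Op(E_{j_1}\cdots E_{j_M})\|_{L^2\to L^2}
 \leq M!\,C^M\prod_{i=1}^Mw_{j_i}\omega_{j_i}.
$$
Summing over $j_1,\dots,j_M\in J$ gives \eqref{EQ:b}.

\smallskip
2.2. The test function.
Let $\sigma_k$, $k\in(\Z/R\Z)^2$, be independent symmetric random signs,
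extended periodically, and let
$u_L=(LR)^{-1}\sum_{k\in\{0,\dots,LR-1\}^2}\sigma_ke_k$. As
$L\to\infty$, the number $(\Op(E_j)u_L,u_L)$ tends to
$R^{-2}\sum_{k,N}\sigma_k\sigma_{k+N}\widehat{E_j}(N,k)$. Here and below
$k$ runs over $(\Z/R\Z)^2$ and $N$ over $\Gamma_j$, and the hat denotes
Fourier coefficients in $x$. Therefore
\begin{equation}\label{EQ:limit}
 \lim_{L\to\infty}\Im(\Op(E)u_L,u_L)=
 -\sum_{j\in J}\omega_j2^{-j}\iint f_jY_j\dd\xi\dd x,
\end{equation}
where
$$
 Y_j(x,\xi)=R^{-2}\sum_{k,N}\sigma_k\sigma_{k+N}\,\varphi(2^{-j}N)
 \sin(x\cdot N)\sum_{\theta\in\frac{2\pi}R\Z^2}q_j(\theta)\,
 \ee^{\ii\theta\cdot(k-\xi)} .
$$
This is a real trigonometric polynomial with mean zero in $\xi$. Let
$Z_j=|D_\xi|^{-1}Y_j$. For fixed $(x,\xi)$ this is a quadratic form in the
signs without diagonal terms. Each product $\sigma_k\sigma_{k+N}$ occurs
twice, from $(k,N)$ and $(k+N,-N)$, with opposite signs of the sine. The
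frequencies $\theta$ in the support of $q_j$ are distinct modulo $2\pi$,
so Parseval's identity in $k$ gives
$$
 \Ex Z_j(x,\xi)^2=\frac12\sum_N\varphi(2^{-j}N)^2\sin^2(x\cdot N)\;
 R^{-2}\sum_\theta\frac{q_j(\theta)^2}{|\theta|^2}\,
 |1-\ee^{\ii\theta\cdot N}|^2 .
$$
As $R\to\infty$, the last sum with its factor $R^{-2}$ tends to
$(2\pi)^{-2}$ times the corresponding integral over $\R^2$. On each circle
$|\theta|=t$ with $3\cdot2^{-j}\leq t\leq1$ we have $q_j=1$ and
$t|N|\geq2$. The mean of $|1-\ee^{\ii\theta\cdot N}|^2$ over this circle is
$2-2J_0(t|N|)\geq c$, where $J_0$ is the Bessel function. So the integral
is at least $cj$. Only finitely many $j$ and $N$ are involved, and we can
fix $R$ so that
$$
 \Ex Z_j(x,\xi)^2\geq c\,j\,S_j(x),\qquad
 S_j(x):=\sum_N\varphi(2^{-j}N)^2\sin^2(x\cdot N).
$$
Since $S_j\leq C4^j$ and $\int S_j\geq c4^j$ for large $j$, we have
$\int S_j^{1/4}\geq c2^{j/2}$. By Bonami's inequality \cite{Bo}, a real
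quadratic form $Z$ in independent signs satisfies
$\Ex Z^4\leq81(\Ex Z^2)^2$, and then H\"older's inequality gives
$\Ex|Z|^{1/2}\geq c(\Ex Z^2)^{1/4}$. Consequently
$$
 H_j:=\int\Big(\int|Z_j|^{1/2}\dd\xi\Big)^2\dd x\quad\text{satisfies}\quad
 \Ex H_j\geq\Big(\Ex\iint|Z_j|^{1/2}\Big)^2\geq c\,2^jw_j .
$$
We now fix the signs so that
$\sum_{j\in J}\omega_j2^{-j}H_j\geq c\kappa$.

\smallskip
2.3. The choice of $f_j$.
For a real trigonometric polynomial $Y$ on $\T_R^2$ with mean zero we have
\begin{equation}\label{EQ:CZ}
 \Big(\int\big||D|^{-1}Y\big|^{1/2}\Big)^2\leq
 C\sup\Big\{\int fY:\ f\in C^\infty(\T^2_R,\R),\ |\nabla f|\leq1\Big\}.
\end{equation}
Indeed, by the Hahn--Banach theorem, $Y$ is the divergence of a vector
measure whose total variation is at most this supremum. Convolving with a
de la Vall\'ee Poussin kernel which reproduces $Y$, we get $Y=\dv F$, where
$F$ is a trigonometric polynomial with $\|F\|_{L^1}$ at most $C$ times the
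supremum. So $|D|^{-1}Y$ is a sum of Riesz transforms of the components of
$F$. The periodic Riesz transforms are of weak type $(1,1)$, and hence map
$L^1$ to $L^{1/2}$; see \cite{CZ}. By scaling, the constant does not
depend on $R$. This proves \eqref{EQ:CZ}.

We apply \eqref{EQ:CZ} to $Y_j(x,\cdot)$ at one point $x$ in each square of
a fine partition of $\T^2$. By the uniform continuity of $Y_j$ and $Z_j$,
this gives an admissible $f_j$ with $\iint f_jY_j\geq cH_j$ (if $H_j=0$ we
take $f_j=0$). Now \eqref{EQ:limit} gives \eqref{EQ:a} with $u=u_L$ and
$L$ large.
\end{proof}

\begin{proof}[Proof of Theorem \ref{THM:nec} for $n\leq2$]
Let $\tau:\R\to\R$ have Lipschitz constant $2$ and satisfy $\tau(t)=\nu$
whenever $\nu\in\Z$ and $|t-\nu|\leq1/4$. We apply it to vectors
coordinatewise. We will choose inductively integers $0=p_1<p_2<\cdots$, and
we write $\lambda_m=2^{p_m}$.

Given $p_m$, we have $\sum_jw_jb_{j+p_m}=\infty$, because $w_{j+p_m}/w_j$
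is bounded in $j$. We apply Proposition \ref{PROP:block} to the sequence
$(b_{j+p_m}/2)_j$ with $\delta=2^{-m}/(4n)$. This gives a function
$E^{(m)}$ with period $R_m$ in $\xi$. We may replace it by
$E^{(m)}(x,\xi)-E^{(m)}(x,0)$ without affecting \eqref{EQ:block}, so that
$E^{(m)}(x,0)=0$. Let $u^{(m)}$ be a trigonometric polynomial of norm one
such that $F_m=\Op(\ee^{\ii E^{(m)}})u^{(m)}$ satisfies
$\|F_m\|>1+\gamma$, and put
$$
 G_m(x)=\prod_{i\leq m}F_i(\lambda_ix).
$$
Then we choose $p_{m+1}$ so large that the following hold:
\begin{itemize}
\item[(i)] $\lambda_{m+1}$ is a multiple of $R_m\lambda_m$, and exceeds
$|N|_\infty$ for all $N$ in the spectrum of $E^{(m)}(\lambda_mx,\xi)$;
\item[(ii)] $|\sum_{i\leq m}\lambda_ik^{(i)}|_\infty\leq\lambda_{m+1}/4$
whenever each $k^{(i)}$ is in the spectrum of $u^{(i)}$;
\item[(iii)] the oscillation of $|G_m|^2$ on any cube in $\Rn$ of side
$2\pi/\lambda_{m+1}$ is at most $\frac{\gamma}{1+\gamma}\|G_m\|^2$.
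\end{itemize}
On each of the cubes in (iii), the mean of $|F_{m+1}(\lambda_{m+1}x)|^2$
equals $\|F_{m+1}\|^2$. Hence
\begin{equation}\label{EQ:growth}
 \|G_{m+1}\|^2\geq\frac{\|G_m\|^2\|F_{m+1}\|^2}{1+\gamma}
 \geq(1+\gamma)\|G_m\|^2 .
\end{equation}

We define
$$
 E(x,k)=\sum_{m\geq1}E^{(m)}\big(\lambda_mx,\tau(k/\lambda_m)\big).
$$
For each $k$ this sum is finite. Applying $\triangle_i\nabla_x$ to the
$m$th term, we get a function bounded by
$2\sup|\partial_{\xi_i}\nabla_xE^{(m)}|\leq2^{-m}/(2n)$, and
\eqref{EQ:small} follows. The dilation by $\lambda_m$ maps $\Gamma_j$ into
$\Gamma_{j+p_m}$, and by (i) different terms use different sets
$\Gamma_j$. So the same computation gives $b_j(E)\leq b_j$.

Finally, let $k=\sum_{i\leq M}\lambda_ik^{(i)}$ be as in (ii). By (i) and
(ii), the vector $\tau(k/\lambda_m)$ is congruent to $k^{(m)}$ modulo
$R_m$ for $m<M$, equals $k^{(M)}$ for $m=M$, and vanishes for $m>M$. In
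particular $k$ determines $k^{(M)}$, and then successively all the other
$k^{(i)}$. Therefore $u(x)=\prod_{m\leq M}u^{(m)}(\lambda_mx)$ has norm
one, and $\Op(\ee^{\ii E})u=G_M$. By \eqref{EQ:growth} we have
$\|G_M\|\to\infty$. The proof is complete.
\end{proof}

\section{Applications to oscillatory integrals}\label{SEC:appl}

In this section we transfer Corollary \ref{COR:Holder} to $\Rn$. In the
frequency variable, $\nabla_x\phi$ is only assumed to be Lipschitz and the
amplitude only measurable.

\begin{theorem}\label{THM:Rn}
Let $U\subset\Rn$ be open, $r>\max(1,n/2)$ and $s>n/2$. Let
$\phi:U\times\Rn\to\R$ be measurable and $C^1$ in $x$, and assume that for
all $x\in U$ and $\xi,\eta\in\Rn$ we have
\begin{align*}
 |\nabla_x\phi(x,\xi)-\nabla_x\phi(x,\eta)|&\geq c_0|\xi-\eta|,\\
 \|\nabla_x\phi(\cdot,\xi)-\nabla_x\phi(\cdot,\eta)\|_{C^{r-1}(U)}
 &\leq C_0|\xi-\eta| .
\end{align*}
Let $a$ be measurable, with $a(\cdot,\xi)$ bounded in $H^s(\Rn)$ and
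supported in a fixed compact subset of $U$. Then there is $C$ such that
for all $\lambda>0$ and $f\in C_0^\infty(\Rn)$,
$$
 \Big\|\int_\Rn\ee^{\ii\lambda\phi(x,\xi)}a(x,\xi)f(\xi)\dd\xi\Big\|_{L^2(U)}
 \leq C\lambda^{-n/2}\|f\|_{L^2(\Rn)} .
$$
\end{theorem}

\begin{proof}
Constants may now depend on the bounds in the hypotheses. These bounds are
unchanged if we replace $\phi$ and $a$ by $\lambda\phi(x,\xi/\lambda)$ and
$a(x,\xi/\lambda)$, so we may take $\lambda=1$. By a partition of unity
and a translation, we may assume that $a(\cdot,\xi)$ is supported in
$\{|x|_\infty\leq\delta\}$ and that $\{|x|_\infty\leq2\delta\}\subset U$,
where $\delta\in(0,1)$ is small.

Fix $t\in[0,1)^n$. Let $\psi_k(x)=\phi(x,k+t)-\phi(0,k+t)$, and let
$m_k\in\Zn$ be a nearest lattice point to $\nabla\psi_k(0)$. We define a
phase by
$$
 \widetilde\phi(x,k)=x\cdot m_k+g_k(x),
$$
where $g_k$ is the periodization of
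$\chi(x/\delta)(\psi_k(x)-x\cdot m_k)$. Then $\widetilde\phi_k=\psi_k$ for
$|x|_\infty\leq\delta$. The differences $\triangle_im_k$ are bounded, so
$\triangle_i\nabla\widetilde\phi$ is bounded in $C^{r-1}(\Tn)$, uniformly
in $k$ and $t$. Let $\alpha=\min(r-1,1)$. The function
$\psi_k-\psi_l-x\cdot(m_k-m_l)$ vanishes at $0$, and for
$|x|_\infty\leq2\delta$ its gradient is at most
$C(1+\delta^\alpha|k-l|)$. Hence
$$
 |\nabla(g_k-g_l)|\leq C(1+\delta^\alpha|k-l|),\qquad
 |m_k-m_l|\geq c_0|k-l|-C,
$$
with $C$ independent of $\delta$. For small $\delta$ this gives
\eqref{EQ:graph} for $\widetilde\phi$, with $c_0/2$ in place of $c_0$.
Corollary \ref{COR:Holder}, applied with the periodization of
$a(\cdot,k+t)$, now yields
$$
 \Big\|\sum_k\ee^{\ii\phi(x,k+t)}a(x,k+t)f(k+t)\Big\|_{L^2(U)}^2
 \leq C\sum_k|f(k+t)|^2
$$
uniformly in $t$. It remains to integrate over $t\in[0,1)^n$, using the
Cauchy--Schwarz inequality.
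\end{proof}

\end{document}
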